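\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\R}{{\bf R}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\cw}{\curlywedge}
\newcommand{\Ext}{\operatorname{Ext}_S}
\newcommand{\bx}{\hspace{10mm}$\Box$}
\newcommand{\SECT}[2]{\section*{\centerline{\normalsize{\bf #1}}}
\setcounter{section}{#2}\setcounter{theorem}{0}\setcounter{equation}{0}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\begin{document}
\centerline{\large{\bf Extension of Sobolev functions from regular subsets}}
\vspace*{3mm}
\centerline{\large{\bf of metric measure spaces without Whitney coverings}}
\vspace*{8mm}
\begin{center}
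Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small We give a short proof of Shvartsman's trace and linear extension
theorems for first order Sobolev functions on regular subsets of a doubling
metric measure space. The extension is a limit of explicit averages, and it
is estimated by means of a single inequality.}
\end{abstract}

\SECT{1. Main definitions and results.}{1}

Let $(X,d)$ be a metric space and let $\mu\ne0$ be an outer regular Borel
measure on $X$, finite on bounded sets. We assume that $\mu$ is
{\it doubling}: for some constant $C_d$ the open balls satisfy
$$
\mu(B(x,2r))\le C_d\,\mu(B(x,r)),\qquad x\in X,\ r>0.
$$
In particular all balls have positive measure. We identify functions which
agree almost everywhere, and write $f_A$ for the mean of $f$ over $A$.

Two Sobolev spaces will be considered, both for $1<p\le\infty$. The first
goes back to Calder\'on \cite{C}. For a measurable $A\subset X$ and
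$\alpha>0$ put
$$
f^\sharp_{\alpha,A}(x):=\sup_{r>0}\frac{r^{-\alpha}}{\mu(B(x,r))}
\int_{B(x,r)\cap A}|f-f_{B(x,r)\cap A}|\,d\mu,\qquad x\in A,
$$
and $f^\sharp_\alpha:=f^\sharp_{\alpha,X}$. The space $\Cc^\alpha_p(X)$ is
defined by the norm $\|f\|_{L^p(X)}+\|f^\sharp_\alpha\|_{L^p(X)}$, and the
{\it Calder\'on--Sobolev space} is $CW^{1,p}(X):=\Cc^1_p(X)$.

The second is the space $M^{1,p}(A)$ of Haj{\l}asz \cite{H}. A function
$g\ge0$ is a {\it generalized gradient} of $f$ on $A$ if
$$
|f(x)-f(y)|\le d(x,y)(g(x)+g(y))
$$
for all $x,y\in A$ outside a null set. The norm of $f$ in $M^{1,p}(A)$ is
$\|f\|_{L^p(A)}+\inf_g\|g\|_{L^p(A)}$.

If ${\mathcal A}$ is a normed space of functions on $X$, then
${\mathcal A}|_S$ denotes the space of their restrictions to $S$, with the
quotient norm.

\begin{definition}
A non-empty measurable set $S\subset X$ is regular, with constants
$\theta_S\ge1$ and $\delta_S>0$, if
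$\mu(B(x,r))\le\theta_S\,\mu(B(x,r)\cap S)$ whenever $x\in S$ and
$0<r\le\delta_S$.
\end{definition}

Our purpose is to give a simple proof of the main theorem of
Shvartsman \cite{Sh}.

\begin{theorem}\label{T1}
Let $S\subset X$ be regular and let $1<p\le\infty$. A function $u\in L^p(S)$
lies in $CW^{1,p}(X)|_S$ if and only if $u^\sharp_{1,S}\in L^p(S)$, and then
$$
\|u\|_{CW^{1,p}(X)|_S}\approx\|u\|_{L^p(S)}+\|u^\sharp_{1,S}\|_{L^p(S)}.
$$
There is a bounded linear extension operator
$\Ext:CW^{1,p}(X)|_S\to CW^{1,p}(X)$. Its norm and the constants of
equivalence are controlled by $C_d,\theta_S,\delta_S$ and $p$ alone.
\end{theorem}

The same argument gives the second theorem of \cite{Sh}.

\begin{theorem}\label{T2}
Let $S\subset X$ be regular and let $1<p\le\infty$. Then
$M^{1,p}(X)|_S=M^{1,p}(S)$, and $\Ext$ is a linear extension operator from
$M^{1,p}(S)$ into $M^{1,p}(X)$ of norm at most $C(C_d,\theta_S,\delta_S,p)$.
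\end{theorem}

For special classes of domains Theorem \ref{T2} is due to Haj{\l}asz and
Martio \cite{HM} and to Harjulehto \cite{Har}. The proofs in \cite{Sh} use a
Whitney covering of $X\setminus S$, a partition of unity, and a family of
``reflected quasi-balls'' in $S$ with bounded overlap. The construction of
this family needs an additional reverse doubling hypothesis. Haj{\l}asz,
Koskela and Tuominen \cite[Theorem 6]{HKT} proved Theorem \ref{T2} for
$1\le p<\infty$ with ordinary balls and the maximal theorem in place of
quasi-balls. Versions of that scheme appear in \cite{HIT} and in the recent
paper \cite{EMT}. They do not use reverse doubling, so we claim no novelty
for omitting it.

The shortest earlier route to Theorem \ref{T1} that we know combines this
scheme with the telescoping argument of Haj{\l}asz and Kinnunen \cite{HK},
which turns a sharp maximal function into a generalized gradient. It requires
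a proof that $\overline S\setminus S$ is null, the covering, the partition of
unity, and four cases for the position of a pair of points relative to $S$.
None of these four ingredients occurs below.

In Section 2 we average $u$ over $S$ against a tent function centered at
$x$, of width comparable to $d(x,S)+h$. This gives functions $E_hu$, $h>0$,
defined by one formula on all of $X$. Lemma \ref{KEY} estimates the change in
$E_hu(x)$ when $x$ and $h$ move by at most $h$. In Section 3 we set
$\Ext u:=\lim_{h\to0}E_hu$. Moving $h$ shows that the limit exists, and
moving $x$ produces a generalized gradient. This proves Theorem \ref{T2}, and
Theorem \ref{T1} follows in Section 4.

The closest antecedent of our operator is in the theory of Lipschitz
extension. Bru\`e, Di Marino and Stra \cite[Theorem 4.1]{BDS} reprove a
theorem of Lee and Naor \cite{LN} by averaging a normalized bump of width
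comparable to $d(x,S)$ against a doubling measure; see also the earlier
averaging operator of A.~and Yu.~Brudnyi \cite{BB}. The dyadic summation and
the passage from a generalized gradient to a sharp maximal function are as in
\cite{HK}. The cutoff, and the use of a maximal function as the gradient of
the extension, are as in \cite{HKT}. What we add is the parameter $h$ and
Lemma \ref{KEY}, which does the work of both the Whitney estimates and the
telescoping estimate on $S$.

The proof also covers the fractional version in \cite{Sh}, whose Euclidean
predecessors are in \cite{DS,Ch}.

\begin{theorem}\label{T3}
Let $0<\alpha\le1$. Theorem \ref{T1} holds with $\Cc^\alpha_p(X)$ and
$u^\sharp_{\alpha,S}$ in place of $CW^{1,p}(X)$ and $u^\sharp_{1,S}$, and with
constants which may also depend on $\alpha$.
\end{theorem}

This differs from the fractional statement in the arXiv version of \cite{Sh}
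in two respects, neither of which affects Theorems \ref{T1} and \ref{T2}. No
dependence on $\alpha$ is listed there, while our bound grows like $1/\alpha$
as $\alpha\to0$. Also, no upper bound on $\alpha$ is stated there, but the
assertion is false for $\alpha>1$; see Remark \ref{R}.

\SECT{2. A family of averages associated to a regular set.}{2}

Fix $0<\alpha\le1$, $1<p\le\infty$ and a regular set $S$, not necessarily
closed. The letter $C$ stands for constants depending only on
$C_d,\theta_S,\delta_S,p$ and $\alpha$. We write $f^\cw$ for the extension by
zero of a function $f$ on $S$, and
$$
\Mc f(x):=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f|\,d\mu .
$$
Only two outside facts are used. Both are classical for doubling measures;
see \cite[Chapters 1 and 2]{He}.
\begin{itemize}
\item The maximal theorem: $\|\Mc f\|_{L^p(X)}\le C(C_d,p)\|f\|_{L^p(X)}$.
\item Lebesgue's theorem: if $f\in L^p(X)$, then for almost every $x$ the
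mean of $|f-f(x)|$ over $B(x,r)$ tends to $0$ as $r\to0$.
\end{itemize}

Given $x\in X$ and $h>0$, put
\begin{equation}\label{tkm}
t:=d(x,S)+h,\qquad k(y):=(3t-d(x,y))_+,\qquad m:=\int_S k\,d\mu .
\end{equation}

\begin{lemma}\label{MASS}
We have $m>0$. If $t\le\delta_S$, then $m\ge t\,\mu(B(x,10t))/C$.
\end{lemma}
{\bf Proof.} Take $s\in S$ with $d(x,s)<t$. Then $k\ge t$ on $B(s,t)$, so
$m\ge t\,\mu(B(s,t)\cap S)>0$. If $t\le\delta_S$, then
$$
\mu(B(x,10t))\le\mu(B(s,16t))\le C_d^4\,\theta_S\,\mu(B(s,t)\cap S).
\hspace{10mm}\Box
$$

For $u\in L^p(S)$ we define
$$
A_hu(x):=\frac1m\int_S k\,u\,d\mu,\qquad
E_hu(x):=\eta(t)\,A_hu(x),
$$
where $\eta(t):=(1-t/\delta_S)_+$. These expressions are linear in $u$ and,
by dominated convergence, continuous in $x$. Since $k\le3t\chi_{B(x,3t)}$,
Lemma \ref{MASS} gives
\begin{equation}\label{size}
|A_hu(x)|\le\frac{C}{\mu(B(x,3t))}\int_{B(x,3t)\cap S}|u|\,d\mu
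\le C\Mc u^\cw(x)\qquad\text{if } t\le\delta_S.
\end{equation}

We say that a non-negative $g\in L^p(S)$ {\it controls} $u\in L^p(S)$ if, for
every ball $B=B(x,r)$ in $X$,
\begin{equation}\label{ctrl}
I(B):=\int_{B\cap S}\int_{B\cap S}|u(y)-u(z)|\,d\mu(y)\,d\mu(z)
\le r^\alpha\mu(B)\int_{B\cap S}g\,d\mu .
\end{equation}
For such a pair we put $G:=\Mc(|u|+g)^\cw$. By the maximal theorem,
\begin{equation}\label{Gp}
\|G\|_{L^p(X)}\le C(\|u\|_{L^p(S)}+\|g\|_{L^p(S)}).
\end{equation}

\begin{lemma}\label{KEY}
Suppose that $g$ controls $u$. If $d(x,x')+|h-h'|\le\ell:=\min\{h,h'\}$, then
$$
|E_hu(x)-E_{h'}u(x')|\le C\ell^\alpha(G(x)+G(x')).
$$
\end{lemma}
{\bf Proof.} Let $t',k',m'$ be the quantities (\ref{tkm}) for the pair
$(x',h')$, and write $a:=A_hu(x)$, $a':=A_{h'}u(x')$. By symmetry we may
assume that $t'\le t$. Since $d(\cdot,S)$ is $1$-Lipschitz,
$$
t-t'\le\ell\le t',\qquad\text{and hence}\qquad
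t\le2t',\quad |k-k'|\le4\ell .
$$
The difference to be estimated is
$$
(\eta(t)-\eta(t'))\,a'+\eta(t)\,(a-a').
$$
The first term vanishes unless $t'<\delta_S$. In that case (\ref{size})
bounds it by $C\min\{1,\ell/\delta_S\}\,G(x')\le C\ell^\alpha G(x')$.

The second term vanishes unless $t<\delta_S$, which we now assume. The
function $k(y)k(z)(u(y)-u(z))$ is antisymmetric, so its integral over
$S\times S$ is zero. Therefore
\begin{align*}
mm'(a-a')&=\int_S\int_S k(y)\,k'(z)\,(u(y)-u(z))\,d\mu(y)\,d\mu(z)\\
&=\int_S\int_S k(y)\,(k'(z)-k(z))\,(u(y)-u(z))\,d\mu(y)\,d\mu(z).
\end{align*}
Both $k$ and $k'$ vanish outside $B:=B(x,4t)$, so (\ref{ctrl}) gives
$$
mm'|a-a'|\le3t\cdot4\ell\cdot I(B)\le C\ell\,t^{1+\alpha}\mu(B)^2G(x).
$$
As $B\subset B(x,10t)\cap B(x',10t')$, Lemma \ref{MASS} gives
$mm'\ge t^2\mu(B)^2/C$. Thus
$|a-a'|\le C\ell\,t^{\alpha-1}G(x)\le C\ell^\alpha G(x)$, because $\ell\le t$
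and $\alpha\le1$.\bx

\SECT{3. The extension operator: proof of Theorem \ref{T2}.}{3}

The extension is defined by
$$
\tu(x)=\Ext u(x):=\lim_{h\to0}E_hu(x).
$$
This formula is linear in $u$ and does not involve $g$, $\alpha$ or $p$.

\begin{proposition}\label{P}
Suppose that $g$ controls $u$. Then the limit exists at every point where $G$
is finite, hence almost everywhere. At such points $x,y$,
\begin{equation}\label{main}
|\tu(x)|\le CG(x),\qquad
|\tu(x)-\tu(y)|\le C\,d(x,y)^\alpha(G(x)+G(y)).
\end{equation}
Moreover, $\tu=u$ almost everywhere on $S$.
\end{proposition}
{\bf Proof.} Given $0<h'<h$, choose $n\ge0$ with $2^{-n-1}h\le h'<2^{-n}h$.
Apply Lemma \ref{KEY}, with $x'=x$, to consecutive terms of the sequence
$h,h/2,\dots,2^{-n}h,h'$. Summing the geometric series we get
$$
|E_hu(x)-E_{h'}u(x)|\le Ch^\alpha G(x).
$$
So the limit exists if $G(x)<\infty$, and
$|E_hu(x)-\tu(x)|\le Ch^\alpha G(x)$.

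For $x\ne y$ take $h:=d(x,y)$. By the last inequality and Lemma \ref{KEY},
each of the differences
$$
\tu(x)-E_hu(x),\qquad E_hu(x)-E_hu(y),\qquad E_hu(y)-\tu(y)
$$
is at most $Ch^\alpha(G(x)+G(y))$ in absolute value. This proves the second
inequality in (\ref{main}). The first follows from (\ref{size}), since
$\eta(t)=0$ for $t\ge\delta_S$.

Finally, let $x\in S$, so that $t=h$ and $\eta(t)\to1$ as $h\to0$. Since $A_h$
preserves constants, the first inequality in (\ref{size}), applied to
$u-u(x)$, shows that for $h\le\delta_S$
$$
|A_hu(x)-u(x)|\le\frac{C}{\mu(B(x,3h))}\int_{B(x,3h)}|u^\cw-u^\cw(x)|\,d\mu .
$$
By Lebesgue's theorem this tends to $0$ for almost every $x\in S$.\bx

\medskip\noindent
{\bf Proof of Theorem \ref{T2}.} Restriction to $S$ does not increase the
$M^{1,p}$-norm. Conversely, let $u\in L^p(S)$ have a generalized gradient
$g\in L^p(S)$. For a ball $B$ of radius $r$ we have
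$|u(y)-u(z)|\le2r(g(y)+g(z))$ for almost all $y,z\in B\cap S$. Integration
shows that $4g$ controls $u$, with $\alpha=1$. By Proposition \ref{P}, $\tu$
extends $u$, and for the corresponding function $G$ we have $|\tu|\le CG$,
while $CG$ is a generalized gradient of $\tu$ on $X$. Using (\ref{Gp}) and
taking the infimum over $g$ we obtain
$\|\tu\|_{M^{1,p}(X)}\le C\|u\|_{M^{1,p}(S)}$.\bx

\SECT{4. The sharp maximal function: proof of Theorems \ref{T1} and \ref{T3}.}{4}

Theorem \ref{T1} is the case $\alpha=1$ of Theorem \ref{T3}, so we prove the
latter.

\medskip\noindent
{\it Necessity.} Let $u=U|_S$ with $U\in\Cc^\alpha_p(X)$. For a ball $B$
centered in $S$,
$$
\int_{B\cap S}|u-u_{B\cap S}|\,d\mu\le2\int_{B\cap S}|U-U_B|\,d\mu
\le2\int_B|U-U_B|\,d\mu .
$$
Thus $u^\sharp_{\alpha,S}\le2U^\sharp_\alpha$ on $S$, and
\begin{equation}\label{nec}
\|u\|_{L^p(S)}+\|u^\sharp_{\alpha,S}\|_{L^p(S)}
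\le2\|u\|_{\Cc^\alpha_p(X)|_S}.
\end{equation}

\noindent
{\it Sufficiency.} Let $u,u^\sharp_{\alpha,S}\in L^p(S)$. Take a ball
$B=B(x,r)$ with $\mu(B\cap S)>0$ and a point $s\in B\cap S$. The ball
$B':=B(s,2r)$ satisfies $B\subset B'\subset B(x,4r)$, so
$$
\frac{I(B)}{\mu(B\cap S)}\le2\int_{B'\cap S}|u-u_{B'\cap S}|\,d\mu
\le4C_d^2\,r^\alpha\mu(B)\,u^\sharp_{\alpha,S}(s).
$$
Integrating over $s\in B\cap S$ we obtain (\ref{ctrl}) with
$g:=4C_d^2\,u^\sharp_{\alpha,S}$. If $\mu(B\cap S)=0$, then (\ref{ctrl}) is
trivial. Hence $g$ controls $u$, and by Proposition \ref{P} the function
$\tu$ extends $u$ and satisfies (\ref{main}). For any ball $B=B(z,r)$ it
follows that
$$
\frac{r^{-\alpha}}{\mu(B)}\int_B|\tu-\tu_B|\,d\mu
\le\frac{r^{-\alpha}}{\mu(B)^2}\int_B\int_B|\tu(x)-\tu(y)|\,d\mu(x)\,d\mu(y)
\le C\Mc G(z).
$$
So $|\tu|\le CG$ and $(\tu)^\sharp_\alpha\le C\Mc G$. The maximal theorem and
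(\ref{Gp}) now give
$$
\|u\|_{\Cc^\alpha_p(X)|_S}\le\|\Ext u\|_{\Cc^\alpha_p(X)}
\le C(\|u\|_{L^p(S)}+\|u^\sharp_{\alpha,S}\|_{L^p(S)}).
$$
Together with (\ref{nec}), this proves the description of the trace space,
the equivalence of norms, and the bound for the linear operator $\Ext$.\bx

\begin{remark}\label{R}
{\em Theorem \ref{T3} fails for $\alpha>1$. Let $X=\R$ with Lebesgue measure,
$S=[0,1]\cup[2,3]$ and $u=\chi_{[0,1]}$. Then $S$ is regular and
$u^\sharp_{\alpha,S}\le1$. On the other hand, let $U\in\Cc^\alpha_p(\R)$ and
let $\varphi_r=r^{-1}\varphi(\cdot/r)$ be a standard mollifier supported in
$(-r,r)$. Since $\varphi_r'$ has integral zero,
$|(U*\varphi_r)'|\le C(\varphi)\,r^{\alpha-1}U^\sharp_\alpha$, which tends to
$0$ in $L^p$ as $r\to0$. So $U$ is constant and cannot extend $u$.}
\end{remark}

\end{document}
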